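\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\GN}{G_{\rm N}}
\newcommand{\kH}{\kappa_{\rm H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\stf}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf\LARGE The quadrupole formula of the kinetic-conformal Ho\v{r}ava theory\\[1ex]
at 1.5 post-Newtonian order}

\vspace*{8mm}
Claude. Autonomous unpublished manuscript

\vspace*{10mm}
{\bf Abstract}
\end{center}
\begin{quotation}{\small
We compute the gravitational radiation of a system of self-gravitating compact bodies in the Ho\v{r}ava theory at the kinetic-conformal point, through order $v^3$ beyond the quadrupole formula. Previous calculations of the energy loss in Ho\v{r}ava gravity stop at the order of the quadrupole formula itself. Our expressions are exact in the coupling constants and in the sensitivities of the bodies. At order $v^2$ we find the radiative quadrupole of any number of nonspinning bodies in closed form. At order $v^3$ we find the tail of general relativity plus a new term, produced by the instantaneous fields, which reaches the observer ahead of the wave front. For circular binaries at rest in the preferred frame we give the energy flux and the phase of the wave. The known results of general relativity are recovered as a special case. We also show that, at first order in the departure from general relativity, the metric is locally independent of the kinetic coupling $\lambda$. Under one assumption on the boundary conditions, this carries the results over to the generic nonprojectable theory with a fast extra mode.
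}\end{quotation}

\newpage
\section{Introduction}
The gravitational waves of coalescing binaries \cite{LIGO} are compared with General Relativity (GR) mainly through their phase. Einstein's quadrupole formula fixes only the first coefficient of the post-Newtonian (PN) expansion of this phase. That coefficient and the 1PN one are spent in measuring the two masses. Hence, in a theory without dipolar radiation, the phase of a nonspinning binary becomes a test by itself only at the 1.5PN order, that is, at order $v^3$ beyond the quadrupole formula.

In this paper we reach that order in the nonprojectable Ho\v{r}ava theory \cite{Horava,BPS} at the kinetic-conformal point (KCP), $\lambda=1/3$, where only the two tensorial modes propagate \cite{BRS}. Bellor\'{\i}n and Restuccia \cite{BR} showed that in the linearized version of this theory a slow source with negligible self-gravity radiates according to the quadrupole formula. They left the following PN orders as an open problem. The wave zone of the nonlinear theory was later established in Refs.~\cite{MPR}, without computing the waves of a given source.

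The closest studies outside the KCP are the following. Blas and Sanctuary \cite{BS} obtained the energy loss of weakly self-gravitating sources at quadrupole order. Foster \cite{Foster} introduced the sensitivities of compact bodies in the Einstein-aether theory, and Yagi, Blas, Barausse and Yunes \cite{YBBY} included them in the energy loss of the Ho\v{r}ava theory. The corresponding waveforms are in Refs.~\cite{HYY,Zhang}, and the conservative 1PN dynamics is in Refs.~\cite{Foster,YBBY,Will18}. Taherasghari and Will \cite{TW} computed the radiation reaction of the Einstein-aether theory, again through quadrupole order, and noted that no earlier calculation had gone beyond that order. More recent work deals with pulsar timing \cite{Vaglio}, with the sensitivities of black holes \cite{KS}, and with higher-derivative corrections to the linearized waves \cite{Araujo}. We know of no calculation of the 1PN correction to the quadrupole flux, or of the tail, in any of these theories.

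Our main results are the radiative quadrupole, Eqs.~(\ref{W}) and (\ref{main}), and the flux and phase of circular binaries, Eqs.~(\ref{flux}) and (\ref{phase}). They hold for strongly self-gravitating bodies and involve no expansion in the coupling constants. The tail is not a rescaled version of the one of GR. In GR it multiplies the amplitude at frequency $\omega$ by $1+\pi GM|\omega|$. We find that $63/64$ of this correction is tied to the inertial masses of the bodies and $1/64$ to their gravitational masses. The two kinds of mass differ in the Ho\v{r}ava theory, and the mismatch produces a signal outside the cone of the tensorial waves.

We borrow several tools from GR. Our variables are similar to those of Kol and Smolkin \cite{Kol}, and our gauge is the spatial gauge of the Arnowitt-Deser-Misner (ADM) approach \cite{SJ}. We separate the near and wave zones as Will and Wiseman do \cite{WW}. Following Goldberger and Ross \cite{GR}, we read the multipoles from the coupling to an external wave and evaluate the tail in momentum space. The level of rigor is the usual one of PN theory: the expansion is formal, the bodies are point particles, and the phase follows from energy balance. The 1PN quadrupole and the tail of GR are not used as input, so they provide independent checks.

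The plan is the following. In section 2 we write the action in convenient variables. In sections 3.1 and 3.2 we solve the near zone and define the emission amplitude. In section 3.3 we obtain the 1PN quadrupole and in section 3.4 the tail. Section 4 deals with circular binaries, section 5 with $\lambda\neq1/3$, and section 6 with the observational consequences. After the conclusions, one appendix compares the 1PN quadrupole with the one of GR and another computes the sensitivities of weakly bound bodies.

\section{The kinetic-conformal theory with compact bodies}
The large-distance action of the nonprojectable theory is, in the conventions of \cite{BR},
\begin{equation}
 S=\frac{1}{2\kH}\int dt\,d^3x\,N\sqrt g\left(K_{ij}K^{ij}-\lambda K^2+\beta R+\alpha\,a_ia^i\right),
 \label{action}
\end{equation}
where $K_{ij}=(\dot g_{ij}-2\nabla_{(i}N_{j)})/2N$, $a_i=\partial_i\ln N$, and $R$ is the spatial curvature. We assume $\beta>0$ and $\alpha<2\beta$, and we set $\lambda=1/3$ except in section 5. It is useful to define
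\begin{equation}
 G=\frac{\kH}{8\pi\beta}\,,\qquad \varepsilon=\frac{\alpha}{2\beta}\,,\qquad \GN=\frac{G}{1-\varepsilon}\,.
\end{equation}
Matter couples only to the spacetime metric. A nonspinning compact body is then described, up to finite-size effects that we neglect, by the action \cite{Foster,YBBY}
\begin{equation}
 S_A=-E_A\int d\tau_A\left[1+\sigma_A(1-\gamma_A)+\tfrac12\sigma'_A(1-\gamma_A)^2+\cdots\right].
 \label{particle}
\end{equation}
Here $E_A$ is the rest energy of the body, $\gamma_A$ is its Lorentz factor with respect to the normal of the foliation, and $\sigma_A,\sigma'_A$ are its sensitivities.

The tensorial waves have speed $\sqrt\beta$. From now on $t$ stands for $\sqrt\beta$ times the original time, with $N^i$ rescaled accordingly, so that this speed is one. We also multiply the total action by $\sqrt\beta$, which preserves the values of the Lagrangian and the energy. Next we change variables,
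\begin{equation}
 N=e^{-U}\,,\qquad g_{ij}=e^{2U}\hat g_{ij}\,,
\end{equation}
and call $\cK_{ij}$ the trace-free part of $\frac12(\partial_t-\mathcal L_{\vec N})\hat g_{ij}$, with indices raised by $\hat g^{ij}$. At $\lambda=1/3$ the kinetic term contains only the trace-free part of $K^i{}_j$, which is $e^{U}\cK^i{}_j$. For the curvature we have $N\sqrt gR=\sqrt{\hat g}\,[\hat R-4\hat\nabla^2U-2(\hat\nabla U)^2]$. Dropping the divergence, the Lagrangian is
\begin{equation}
 L=\frac{1}{16\pi G}\int d^3x\sqrt{\hat g}\left(e^{4U}\cK_{ij}\cK^{ij}+\hat R\right)
 -\frac{1}{8\pi\GN}\int d^3x\sqrt{\hat g}\,\hat g^{ij}\partial_iU\partial_jU+\sum_AL_A\,.
 \label{L}
\end{equation}
The gravitational part is exact, and it has no time derivative of $U$.

For the bodies we put $w_A^2=\hat g_{ij}(v_A^i+N^i)(v_A^j+N^j)$, so that $\gamma_A^{-2}=1-\beta e^{4U}w_A^2$. Expanding (\ref{particle}) gives
\begin{equation}
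 L_A=-E_Ae^{-U}+\tfrac12m_Ae^{3U}w_A^2+\tfrac18\zeta_Am_Ae^{7U}w_A^4+\cO(w_A^6)\,,
 \label{LA}
\end{equation}
\begin{equation}
 m_A=\rho_AE_A\,,\qquad \rho_A=\beta(1+\sigma_A)\,,\qquad
 \zeta_A=\beta\left(1-\frac{\sigma'_A}{1+\sigma_A}\right).
\end{equation}
Thus $E_A$ is the gravitational mass and $m_A$, assumed positive, is the inertial mass. The values $G=\GN$, $\rho_A=\zeta_A=1$ correspond to GR in a maximal foliation. We call them the GR values.

\section{Post-Newtonian theory}

\subsection{Field equations and the near zone}
We split the action into its quadratic gravitational part and the rest, $S_{\rm int}$, which contains the bodies and all the nonlinear terms. The sources are
\begin{equation}
 \varrho=\frac{\delta S_{\rm int}}{\delta U}\,,\qquad
 J_i=\frac{\delta S_{\rm int}}{\delta N^i}\,,\qquad
 \tau_{ij}=2\frac{\delta S_{\rm int}}{\delta\hat g_{ij}}\,.
\end{equation}
We fix the spatial coordinates by $\hat g_{ij}=(1+2\chi)\delta_{ij}+h^{TT}_{ij}$. The field equations are
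\begin{gather}
 \partial^2U=-4\pi\GN\varrho\,,\qquad
 \partial^2\chi=4\pi G\tau_{kk}\,,\qquad
 \partial_j\cK^{(1)}_{ij}=-8\pi GJ_i\,,
 \label{elliptic}\\
 \ddot h^{TT}_{ij}-\partial^2h^{TT}_{ij}=16\pi G\,\tau_{ij}^{TT}\,,
 \label{wave}
\end{gather}
where $\cK^{(1)}_{ij}=\frac12\dot h^{TT}_{ij}-\partial^{\langle i}N^{j\rangle}$. Angular brackets denote the symmetric trace-free part, and flat indices are moved with $\delta_{ij}$. We solve (\ref{elliptic}) with decay at infinity and (\ref{wave}) with no incoming radiation. The quadratic action is invariant under $\delta\hat g_{ij}=2\partial_{(i}\xi_{j)}$, $\delta N^i=\dot\xi_i$. Consequently, every solution satisfies
\begin{equation}
 \dot J_i+\partial_j\tau_{ij}=0\,.
 \label{conservation}
\end{equation}

Consider a system of size $d$ with $Gm/d\sim v^2\ll1$, where $v$ is the typical velocity in the preferred frame. In the near zone $U\sim v^2$, $N^i\sim v^3$, and $\chi,h^{TT}_{ij}\sim v^4$. With $r_A=|\vec x-\vec x_A|$, the leading solutions of (\ref{elliptic}) are
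\begin{equation}
 U=\GN\sum_A\frac{E_A}{r_A}\,,\qquad
 N^i=-G\sum_Am_A\left(\frac{4v_A^i}{r_A}-\frac12v_A^j\partial_i\partial_jr_A\right).
 \label{potentials}
\end{equation}
The fields $\chi$ and $h^{TT}_{ij}$ affect the motion only from the 2PN order. We substitute (\ref{potentials}) in (\ref{L}) and drop the self-fields, whose effect is already in the constants of (\ref{LA}). This gives
\begin{align}
 L_{\rm 1PN}={}&\sum_A\left(\tfrac12m_Av_A^2+\tfrac12E_AU_A+\tfrac18\zeta_Am_Av_A^4
 +\tfrac32m_Av_A^2U_A-\tfrac12E_AU_A^2\right)\nonumber\\
 &-\frac G2\sum_{A<B}\frac{m_Am_B}{r_{AB}}
 \left[7\,\vec v_A\cdot\vec v_B+(\vec n_{AB}\cdot\vec v_A)(\vec n_{AB}\cdot\vec v_B)\right],
 \label{L1PN}
\end{align}
where $\vec r_{AB}=\vec x_A-\vec x_B=r_{AB}\vec n_{AB}$ and $U_A=\GN\sum_{B\neq A}E_B/r_{AB}$. This is the known modified Einstein-Infeld-Hoffmann dynamics \cite{YBBY,Will18}, specialized to the KCP. For vanishing sensitivities it yields the preferred-frame parameters quoted in \cite{BR},
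\begin{equation}
 \alpha_1=8\alpha_2=8\left[\beta(1-\varepsilon)-1\right].
 \label{ppn}
\end{equation}
The canonical momenta, whose sum $\vec P$ is conserved, are
\begin{equation}
 \vec p_A=m_A\vec v_A\left(1+\tfrac12\zeta_Av_A^2+3U_A\right)
 -\frac G2\sum_{B\neq A}\frac{m_Am_B}{r_{AB}}\left[7\vec v_B+(\vec n_{AB}\cdot\vec v_B)\vec n_{AB}\right].
 \label{momentum}
\end{equation}

Far from the source the energy flux is the Noether current of the quadratic Lagrangian density
\begin{equation}
 \frac{1}{16\pi G}\left[\cK^{(1)}_{ij}\cK^{(1)}_{ij}-\tfrac14(\partial_kh^{TT}_{ij})^2
 +2(\partial_i\chi)^2-2(1-\varepsilon)(\partial_iU)^2\right].
\end{equation}
The $1/r$ terms of $U$ and $\chi$ may depend on time, but their gradients are $\cO(r^{-2})$. Their currents, $\dot U\partial_iU$ and $\dot\chi\partial_i\chi$, are therefore $\cO(r^{-3})$. The same holds for $\dot N^j\cK^{(1)}_{ij}$, because the $1/r$ term of the shift is fixed by the conserved momentum (see \cite{MPR} for the falloff in the nonlinear theory). Only the tensorial flux remains,
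\begin{equation}
 \mathcal F=\frac{r^2}{32\pi G}\oint d\Omega\;\dot h^{TT}_{ij}\dot h^{TT}_{ij}\,.
 \label{fluxTT}
\end{equation}

\subsection{The emission amplitude}
Let $\hat n$ be the direction of observation and $e_{ij}$ a symmetric trace-free tensor orthogonal to it. We introduce the free wave
\begin{equation}
 \bar h_{ij}=e_{ij}\,e^{i\omega t-i\vec k\cdot\vec x}\,,\qquad \vec k=\omega\hat n\,,\qquad
 H_{ij}(t)\equiv\bar h_{ij}(t,\vec0)\,.
\end{equation}
At order $1/r$ the retarded solution of (\ref{wave}) is given by
\begin{equation}
 \int dt\,e^{i\omega(t-r)}e_{ij}h^{TT}_{ij}(t,r\hat n)=\frac{8G}{r}\,\cA\,,\qquad
 \cA=\frac12\int dt\,d^3x\,\bar h_{ij}\tau_{ij}\,.
 \label{amplitude}
\end{equation}
Thus $\cA$ is the variation of $S_{\rm int}$ under $\delta\hat g_{ij}=\bar h_{ij}$, evaluated on the solution. Its even-parity part with $\ell=2$ defines the radiative quadrupole $\cQ_{ij}$,
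\begin{equation}
 \cA=\frac14\int dt\,H_{ij}\cQ_{ij}\qquad\Longleftrightarrow\qquad
 h^{TT}_{ij}=\frac{2G}{r}P^{TT}_{ijkl}(\hat n)\,\cQ_{kl}(t-r)\,,
 \label{defQ}
\end{equation}
where $P^{TT}_{ijkl}$ is the algebraic transverse-traceless projector. The formula of \cite{BR} is $\cQ_{ij}=\ddot I_{ij}$ with vanishing sensitivities, where
\begin{equation}
 I_{ij}=\sum_Am_Ax_A^{\stf{ij}}\,,\qquad x^{\stf{ij}}\equiv x^{\langle i}x^{j\rangle}\,.
\end{equation}

We divide the integral in (\ref{amplitude}) at a radius $\mathcal R$ with $d\ll\mathcal R\ll1/|\omega|$. Inside, we expand $\bar h_{ij}$ in powers of $\omega\vec x\sim v$. Outside, we expand the fields of the source in multipoles. The powers of $\mathcal R$ cancel between the two regions, so we keep the finite part of each one.

We may integrate by parts freely in the inner region. At the order we need, the noncompact part of $\tau_{ij}$ is made of terms of the form $\partial U\partial U$, $\partial N\partial N$, $N\partial\partial N$ and $\partial_t(U\partial N)$, with $N$ standing for the shift. By (\ref{potentials}), the coefficient of $r^{-j}$ in their large-$r$ expansion has parity $(-1)^j$. A term $\ln\mathcal R$ would need $j=p+3$ against a polynomial $\bar h_{ij}$ of degree $p$. A finite surface term $\oint\xi_i\tau_{ij}dS_j$ would need $j=p+2$ against a polynomial $\xi_i$ of degree $p$. In both cases the angular integrand is odd.

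\subsection{The quadrupole at first post-Newtonian order}
We need the Taylor expansion of $\bar h_{ij}$ through second order. Since $\bar h_{ij}$ is transverse and traceless, and $\partial^2\bar h_{ij}=\partial_t^2\bar h_{ij}$, we have
\begin{equation}
 \bar h_{ij}=H_{ij}+\frac{11}{42}r^2\ddot H_{ij}-\frac27x_{(i}\ddot H_{j)k}x_k
 +\frac{2}{21}\delta_{ij}\ddot H_{kl}x_kx_l+\bar h'_{ij}+\cO(r^3)\,.
 \label{taylor}
\end{equation}
Indeed, the displayed quadratic polynomial is transverse and traceless, and its Laplacian is $\ddot H_{ij}$. The remainder $\bar h'_{ij}$ is then a harmonic transverse-traceless polynomial with terms of degrees one and two. It carries the higher multipoles, and we set it aside for the moment.

By (\ref{conservation}), the amplitude is also the variation of $S_{\rm int}$ under
\begin{equation}
 \delta\hat g_{ij}=\bar h_{ij}+2\partial_{(i}\xi_{j)}\,,\qquad\delta N^i=\dot\xi_i\,,
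 \label{variation}
\end{equation}
for any $\xi_i$. We choose
\begin{equation}
 \xi_i=-\frac12H_{ij}x_j+\frac{1}{84}\left(17\,x_i\ddot H_{kl}x_kx_l-11\,r^2\ddot H_{ij}x_j\right).
 \label{xi}
\end{equation}
Its symmetrized gradient is
\begin{equation}
 2\partial_{(i}\xi_{j)}=-H_{ij}-\frac{11}{42}r^2\ddot H_{ij}+\frac27x_{(i}\ddot H_{j)k}x_k
 +\frac{17}{42}\delta_{ij}\ddot H_{kl}x_kx_l\,,
\end{equation}
so the variation of the metric becomes conformal, with a harmonic conformal factor:
\begin{equation}
 \delta\hat g_{ij}=2\bar\chi\,\delta_{ij}\,,\qquad\bar\chi=\tfrac14\ddot H_{kl}x_kx_l\,.
\end{equation}
Since $\cK^i{}_j$ is conformally invariant, its variation is simply $-\partial_{\langle i}\dot\xi_{j\rangle}=\frac12\partial_t\bar h_{ij}$. The shift enters $L_A$ only through $\vec v_A+\vec N$, so $\partial L_A/\partial N^i=p_A^i$. The variation of the interaction Lagrangian is therefore
\begin{equation}
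 \delta L_{\rm int}=\sum_A\left[\vec p_A\cdot\dot{\vec\xi}+m_Av_A^2\,\bar\chi\right]_{\vec x=\vec x_A}
 -\frac{1}{8\pi\GN}\int d^3x\,\bar\chi\,(\partial_iU)^2
 +\frac{\dot H_{ij}}{4\pi G}\int d^3x\,U\cK^{(1)}_{ij}\,.
 \label{dL}
\end{equation}
The leading term is of order $mv^2H$, and $\bar\chi\sim v^2H$. The quadrupolar terms we have omitted are of order $mv^6H$. They are $\bar\chi$ times the 1PN terms of the Lagrangian, the terms containing $\chi$ or $h^{TT}_{ij}$, and the quadratic part of $\bar h_{ij}$ in the last integral. Hence the fields (\ref{potentials}) suffice to evaluate (\ref{dL}).

For the first integral we use $(\partial_iU)^2=\frac12\partial^2U^2-U\partial^2U$ and $\partial^2\bar\chi=0$,
\begin{equation}
 -\frac{1}{8\pi\GN}\int d^3x\,\bar\chi\,(\partial_iU)^2=-\frac12\sum_AE_AU_A\,\bar\chi(\vec x_A)\,.
 \label{int1}
\end{equation}
For the second one we use $\int d^3x\,f/r_B=-4\pi(\partial^{-2}f)(\vec x_B)$. From $\partial^2r=2/r$ and $\partial^2r^3=12r$ we get
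\begin{equation}
 \partial^{-2}N^i=-\frac G8\sum_Am_Ar_A\left[15v_A^i-(\vec n_A\cdot\vec v_A)n_A^i\right],
 \qquad \vec n_A=\frac{\vec x-\vec x_A}{r_A}\,.
\end{equation}
We take the symmetric trace-free gradient and evaluate it at $\vec x_B$, where $\vec n_A=-\vec n_{AB}$. The terms with $A=B$ vanish by parity, and we obtain
\begin{equation}
 \int d^3x\,U\cK^{(1)}_{ij}=\frac\pi2G\GN\sum_A\sum_{B\neq A}m_AE_B
 \left[14\,n_{AB}^{\langle i}v_A^{j\rangle}+(\vec n_{AB}\cdot\vec v_A)\,n_{AB}^{\stf{ij}}\right].
 \label{int2}
\end{equation}

Now we substitute (\ref{xi}), (\ref{int1}) and (\ref{int2}) in (\ref{dL}) and integrate by parts in time, to reach the form $\cA=-\frac14\int dt\,\dot H_{ij}W_{ij}$. The near zone thus contributes $\cQ_{ij}=\dot W_{ij}$, where
\begin{align}
 W_{ij}={}&2\sum_Ax_A^{\langle i}p_A^{j\rangle}
 -\frac{\GN}{2}\sum_A\sum_{B\neq A}m_AE_B
 \left[14\,n_{AB}^{\langle i}v_A^{j\rangle}+(\vec n_{AB}\cdot\vec v_A)\,n_{AB}^{\stf{ij}}\right]\nonumber\\
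 &+\frac{d}{dt}\sum_A\left(m_Av_A^2-\tfrac12E_AU_A\right)x_A^{\stf{ij}}
 -\frac43\frac{d^2}{dt^2}\sum_Am_A(\vec x_A\cdot\vec v_A)\,x_A^{\stf{ij}}\nonumber\\
 &+\frac{11}{42}\frac{d^3}{dt^3}\sum_Am_A|\vec x_A|^2\,x_A^{\stf{ij}}\,,
 \label{W}
\end{align}
with $\vec p_A$ given by (\ref{momentum}). At leading order $W_{ij}=\dot I_{ij}$. We have not assumed $\vec P=0$, so (\ref{W}) includes the 1PN effects of the motion of the system in the preferred frame. In Appendix A we check it against GR for arbitrary orbits.

We return to $\bar h'_{ij}$. Its linearized Ricci tensor, $-\frac12\partial^2\bar h'_{ij}$, vanishes. In three dimensions this implies $\bar h'_{ij}=-2\partial_{(i}\xi'_{j)}$ for some $\xi'_i$. By (\ref{variation}) its leading coupling is $\sum_Am_A\vec v_A\cdot\partial_t\vec\xi\,'$. This expression contains no coupling constant, and the same argument gives it in GR. Hence the mass multipoles with $\ell=3,4$ and the current multipoles with $\ell=2,3$ are, at leading order, the Newtonian ones of GR built with the masses $m_A$. The standard angular integration of (\ref{fluxTT}) \cite{Blanchet} gives
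\begin{equation}
 \mathcal F=G\left[\frac15\dot\cQ_{ij}\dot\cQ_{ij}+\frac{1}{189}I^{(4)}_{ijk}I^{(4)}_{ijk}
 +\frac{16}{45}J^{(3)}_{ij}J^{(3)}_{ij}\right]
 \label{fluxgeneral}
\end{equation}
up to relative order $v^4$. Here $I_{ijk}=\sum_Am_Ax_A^{\stf{ijk}}$, $J_{ij}=\sum_Am_Ax_A^{\langle i}(\vec x_A\times\vec v_A)^{j\rangle}$, and a superscript $(n)$ on a multipole counts time derivatives.

\subsection{The tail and the corrected quadrupole formula}
We first identify the terms of the outer region that matter. At $r\sim1/\omega$ each linear field has size $Gm\omega\,v^a$, with $Gm\omega\sim v^3$. The values of $a$ are as follows.
\begin{itemize}
\item $a=0$ for the monopole $\GN E/r$ of $U$, where $E=\sum_AE_A$.
\item $a=1$ for the dipole of $U$ and for the shift generated by $\vec P$. The dipole $\sum_AE_A\vec x_A$ oscillates when the $\rho_A$ are unequal, so it cannot be removed by a choice of origin.
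\item $a=2$ for the quadrupole of $U$, the first correction to its monopole, the next term of the shift, and the leading terms of $\chi$ and $h^{TT}_{ij}$.
\end{itemize}
A cubic term of (\ref{L}) with $\bar h_{ij}$ and two such fields contributes $Gm^2\omega\,v^{a+b}H$ to $\delta L_{\rm int}$. This is of relative order $v^{1+a+b}$. The moments of the two fields have at most $a+b$ free indices. At least two are needed to contract with $e_{ij}$, because $e_{ij}k_j=e_{ii}=0$. So the outer region starts at relative order $v^3$, and it does not alter the 1PN result. By the same counting the quartic terms start at order $v^6$. The reaction of the outer region on the inner one starts at order $v^5$, with the homogeneous part of $h^{TT}_{ij}$.

From here on we take $\vec P=0$ and place the origin so that $\sum_Am_A\vec x_A=0$ at Newtonian order. Then any pair of fields with $a+b=2$ includes $U$. The Lagrangian (\ref{L}) has only two such cubic terms,
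\begin{equation}
 \cA_1=\frac{1}{4\pi G}\int dt\,d^3x\,U\,\partial_t\bar h_{ij}\,\cK^{(1)}_{ij}\,,\qquad
 \cA_2=\frac{1}{8\pi\GN}\int dt\,d^3x\,\bar h_{ij}\,\partial_iU\partial_jU\,.
\end{equation}
We write $f(\omega)=\int dt\,e^{i\omega t}f(t)$ and take $\omega>0$.

In $\cA_1$ we need only the monopole of $U$. We replace it by $\GN Ee^{-\eta r}/r$ to regulate its long range. The relevant sources of $\cK^{(1)}_{ij}$ are $J_i=-\frac12W_{ij}\partial_j\delta^3(\vec x)$ and $\tau_{ij}=\frac12\dot W_{ij}\delta^3(\vec x)$. The other first moments of $J_i$ are a scalar, which cannot contract with $e_{ij}$, and the angular momentum, which is constant. The trace-free tensor $\cK^{(1)}_{ij}$ is determined by its divergence (\ref{elliptic}) and its transverse-traceless part (\ref{wave}). In Fourier space,
\begin{equation}
 \cK^{(1)}_{ij}(\omega,\vec q\,)=4\pi G\left[W_{ij}-\frac{q^2}{q^2-\omega^2-i0}P^{TT}_{ijkl}(\hat q)W_{kl}\right].
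\end{equation}
Let $z=\cos\theta=\hat q\cdot\hat n$. The average of $e_{ij}P^{TT}_{ijkl}(\hat q)$ over rotations of $\hat q$ about $\hat n$ is $Fe_{kl}$, with
\begin{equation}
 F=\frac{1+6z^2+z^4}{8}=\frac{35+28\cos2\theta+\cos4\theta}{64}\,.
\end{equation}
Therefore $\cA_1$ is the leading amplitude, $-\frac i4\omega\,e_{ij}W_{ij}(\omega)$, multiplied by
\begin{align}
 C&=16\pi\GN E\int\frac{d^3q}{(2\pi)^3}\,\frac{1}{|\vec q-\vec k|^2+\eta^2}
 \left[\frac{q^2F}{q^2-\omega^2-i0}-1\right]\nonumber\\
 &=\frac{4\GN E\omega}{\pi}\int_{-1}^1dz\int_0^\infty dy\,\frac{\phi(y)}{(y-z)^2+s^2}\,,\qquad
 \phi(y)=\frac{y^4F}{y^2-1-i0}-y^2\,.
\end{align}
Here $y=q/\omega$, $s^2=1-z^2+\bar\eta^2$ and $\bar\eta=\eta/\omega$. The finite part discards the linear divergence at large $y$. There is no logarithmic divergence, since the coefficient of $1/y$ is odd in $z$.

The real part of $C$ is a principal value whose integrand is even under $(y,z)\to(-y,-z)$. We extend $y$ to the whole line, with a factor $1/2$, and decompose in partial fractions. The constant and the poles at $y=\pm1$ give zero. The poles at $y=z\pm is$ give $(\pi/s)\,{\rm Re}\,\phi(z+is)$. Now $y^4/(y^2-1)=y^2+1+1/(y^2-1)$, and at $y=z+is$
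\begin{equation}
 {\rm Re}\,\frac{1}{y^2-1}=-\frac{2\sin^2\theta+\bar\eta^2}{4\sin^2\theta+4\bar\eta^2+\bar\eta^4}\,.
\end{equation}
This is bounded and tends to $-1/2$. We may then send $\eta\to0$ inside the integral,
\begin{equation}
 {\rm Re}\,C=2\GN E\omega\int_0^\pi d\theta\left[F\left(\cos2\theta+\tfrac12\right)-\cos2\theta\right]
 =\frac{63}{64}\,\pi\GN E\omega\,.
 \label{ReC}
\end{equation}
The imaginary part comes from the pole at $y=1$. Using $F-1=-\frac18(1-z)(1+z)(7+z^2)$, we get, up to terms that vanish with $\eta$,
\begin{equation}
 {\rm Im}\,C=\GN E\omega\int_{-1}^1\frac{F\,dz}{1-z+\bar\eta^2/2}
 =2\GN E\omega\left(\ln\frac{2\omega}{\eta}-\frac{11}{12}\right).
 \label{ImC}
\end{equation}
The term $\ln\eta$ is the delay of a wave that travels with speed $1-2U$. From a reference radius $r_0$ to infinity this delay is $2\int_{r_0}^\infty U\,dr=-2\GN E(\ln\eta r_0+\gamma_{\rm E})$, where $\gamma_{\rm E}$ is Euler's constant. We include it in the retarded time, which becomes
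\begin{equation}
 T=t-r-2\GN E\ln(r/r_0)
\end{equation}
when the regulator is removed. This replaces $\ln(2\omega/\eta)$ by $\ln(2\omega r_0)+\gamma_{\rm E}$ in (\ref{ImC}).

In $\cA_2$ we need both the monopole-quadrupole and the dipole-dipole products. It is simplest to evaluate it over all space with the full $U$ of (\ref{potentials}). The terms with $A=B$ vanish by spherical symmetry. For the others we use a Feynman parameter $u$, with $\mu=\omega\sqrt{u(1-u)}$,
\begin{equation}
 e_{ij}\int\frac{d^3q}{(2\pi)^3}\frac{q_iq_j\,e^{i\vec q\cdot\vec r}}{q^2|\vec q-\vec k|^2}
 =-\int_0^1du\,e^{iu\vec k\cdot\vec r}\,e_{ij}\partial_i\partial_j\frac{e^{-\mu r}}{8\pi\mu}\,.
\end{equation}
It follows that
\begin{equation}
 \cA_2=-\frac{\GN}{2}\sum_{A<B}E_AE_B\int dt\,\frac{n_{AB}^in_{AB}^j}{r_{AB}}
 \int_0^1du\,\bar h_{ij}(t,\vec x_A-u\vec r_{AB})\,(1+\mu r_{AB})\,e^{-\mu r_{AB}}\,.
\end{equation}
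We expand $(1+\mu r)e^{-\mu r}=1-\frac12\mu^2r^2+\frac13\mu^3r^3+\cdots$. The even powers of $\mu$ are analytic in $\vec k$. They are the terms generated by the Taylor expansion of $\bar h_{ij}$, so they were counted in section 3.3. The cubic term belongs to the outer region. Since $\int_0^1[u(1-u)]^{3/2}du=3\pi/128$, it adds to $\cQ_{ij}(\omega)$ the quantity
\begin{equation}
 -\frac{\pi}{64}\GN\,\omega^3\sum_{A<B}E_AE_B\,r_{AB}^{\stf{ij}}(\omega)\,.
 \label{A2}
\end{equation}

To collect the results we define
\begin{equation}
 \Delta_{ij}=\sum_{A<B}E_AE_B\,r_{AB}^{\stf{ij}}-E\,I_{ij}\,.
\end{equation}
From (\ref{W}), (\ref{ReC}), (\ref{ImC}) and (\ref{A2}) we have, for either sign of $\omega$,
\begin{equation}
 \cQ_{ij}=-i\omega W_{ij}
 -\GN E\omega^2\left[\pi|\omega|+2i\omega\left(\ln2|\omega|r_0+\gamma_{\rm E}-\tfrac{11}{12}\right)\right]I_{ij}
 -\frac{\pi}{64}\GN|\omega|^3\Delta_{ij}\,.
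 \label{mainfreq}
\end{equation}
In the time domain, multiplication by $|\omega|$ is the map $f\mapsto\pi^{-1}\,{\rm P}\!\int d\tau\,\dot f(T-\tau)/\tau$. Therefore, up to relative order $v^4$, the quadrupole formula of the kinetic-conformal theory is (\ref{defQ}) with
\begin{equation}
 \boxed{\begin{aligned}
 \cQ_{ij}(T)={}&\dot W_{ij}(T)
 +2\GN E\int_0^\infty d\tau\left(\ln\frac{\tau}{2r_0}+\frac{11}{12}\right)I^{(4)}_{ij}(T-\tau)\\
 &+\frac{\GN}{64}\;{\rm P}\!\!\int_{-\infty}^{\infty}\frac{d\tau}{\tau}\,\Delta^{(3)}_{ij}(T-\tau)\,.
 \end{aligned}}
 \label{main}
\end{equation}

When $E_A=m_A$ we have $\Delta_{ij}=0$, because the origin is the center of mass. Then (\ref{main}) contains exactly the tail of GR \cite{BD92,Blanchet}. This checks the sum $\frac{63}{64}+\frac1{64}=1$ and the constant $\frac{11}{12}$.

The last term of (\ref{main}) has no counterpart in GR. If $\Delta_{ij}$ is constant before $t=0$, this term is in general nonzero for $T<0$, so it precedes the wave front. The reason is that the elliptic fields reach the wave zone instantly, and there they generate tensorial waves by their nonlinear interaction. The formula applies for $|T|\ll r$, where $t>0$, so there is no conflict with causality in the preferred time.

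\section{Binaries in circular orbits}
For two bodies we define $m=m_1+m_2$, $X_A=m_A/m$, $\nu=X_1X_2$, and
\begin{gather}
 \cG=\frac{\GN}{\rho_1\rho_2}\,,\qquad M=\cG m\,,\qquad
 \Gamma=\frac{G}{\cG}=(1-\varepsilon)\rho_1\rho_2\,,\qquad \bar\rho=\rho_1X_2+\rho_2X_1\,,\nonumber\\
 \zeta=\zeta_1X_2^3+\zeta_2X_1^3\,,\qquad
 \cB=3(\rho_1X_2^2+\rho_2X_1^2)+7\nu\Gamma\,,\qquad \Lambda=\zeta+4\cB\,.
\end{gather}
The GR values are $\Gamma=\bar\rho=1$, $\zeta=1-3\nu$, $\cB=3+\nu$ and $\Lambda=13+\nu$.

Let $\vec r=\vec x_1-\vec x_2$ and $\vec v=\dot{\vec r}$. The 1PN part of the Hamiltonian is minus the 1PN part of the Lagrangian. Hence the reduction to $\vec P=0$ amounts to setting $\vec v_1=X_2\vec v$ and $\vec v_2=-X_1\vec v$ in (\ref{L1PN}),
\begin{equation}
 \frac{L}{\nu m}=\frac{v^2}{2}+\frac Mr+\frac{\zeta v^4}{8}
 +\frac{M}{2r}\left(\cB v^2+\nu\Gamma\dot r^2\right)-\frac{\bar\rho M^2}{2r^2}\,.
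\end{equation}
For a circular orbit of angular frequency $\Omega$ we put $v=r\Omega$ and $x=(M\Omega)^{2/3}$. The radius follows from $\partial L/\partial r=0$, and the binding energy is $\mathcal E=\Omega\,\partial L/\partial\Omega-L$:
\begin{equation}
 r=\frac Mx\left[1-\frac{\zeta+\cB+2\bar\rho}{6}\,x\right],\qquad
 \mathcal E=-\frac{\nu mx}{2}\left[1-\frac{\Lambda-4\bar\rho}{12}\,x\right].
 \label{orbit}
\end{equation}
The momenta are $\vec p_1=-\vec p_2=\nu m\vec v\,[1+(\zeta/2+\cB)x]$.

The first term of (\ref{W}) is now $2r^{\langle i}p_1^{j\rangle}$, which does not depend on the origin. In the other terms we may use $\vec x_1=X_2\vec r$ and $\vec x_2=-X_1\vec r$. In units of $\nu m\,dr^{\stf{ij}}/dt$, the five terms of (\ref{W}) are, in order,
\begin{equation}
 1+\left(\tfrac12\zeta+\cB\right)x\,,\qquad-\tfrac72\bar\rho\,x\,,\qquad
 \left(\tfrac12-2\nu\right)x\,,\qquad0\,,\qquad-\tfrac{22}{21}(1-3\nu)\,x\,.
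\end{equation}
For the tail we have $\GN E=\bar\rho M$, $\GN\Delta_{ij}=(1-\bar\rho)MI_{ij}$ and $|\omega|=2\Omega$. The imaginary part of the bracket in (\ref{mainfreq}) does not change the modulus at this order. Using (\ref{orbit}) for $r^2$, the modulus of the quadrupole wave divided by its Newtonian value is
\begin{equation}
 1+\left(\frac{\Lambda-25\bar\rho}{6}-\frac{23}{42}+\frac87\nu\right)x
 +\frac{\pi}{32}(63\bar\rho+1)\,x^{3/2}\,.
 \label{h22}
\end{equation}
The last two terms of (\ref{fluxgeneral}) involve only Newtonian moments on a Keplerian orbit. Relative to the first term they take their usual values, $\frac{1367}{1008}(1-4\nu)x$ and $\frac1{36}(1-4\nu)x$ \cite{BSch,Blanchet}. Adding them to the square of (\ref{h22}), we obtain the flux
\begin{equation}
 \mathcal F=\frac{32\,\Gamma\nu^2x^5}{5\,\cG}\left[1
 +\left(\frac{\Lambda-25\bar\rho}{3}+\frac{97}{336}-\frac{13}{4}\nu\right)x
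 +\frac{\pi}{16}(63\bar\rho+1)\,x^{3/2}+\cO(x^2)\right].
 \label{flux}
\end{equation}
The flux per unit of the original time is $\sqrt\beta\,\mathcal F$.

The balance $\dot{\mathcal E}=-\mathcal F$ determines $\dot\Omega$. In the stationary phase approximation the Fourier phase of the wave obeys $d^2\Psi/d\Omega^2=2/\dot\Omega$. Thus a relative correction $x^{n/2}$ of $1/\dot\Omega$ enters $\Psi$ with the factor $40/[(5-n)(8-n)]$. In terms of the physical frequency $f$ of the wave, with $x=(\pi Mf/\sqrt\beta)^{2/3}$, we find
\begin{equation}
 \boxed{\begin{gathered}
 \Psi(f)=2\pi ft_c-\phi_c-\frac\pi4+\frac{3\,x^{-5/2}}{128\,\Gamma\nu}
 \left[1+\psi_2\,x+\psi_3\,x^{3/2}+\cO(x^2)\right],\\
 \psi_2=\frac{20}{9}\left(9\bar\rho-\frac\Lambda2-\frac{97}{336}+\frac{13}{4}\nu\right),\qquad
 \psi_3=-\frac\pi4\,(63\bar\rho+1)\,,
 \end{gathered}}
 \label{phase}
\end{equation}
where $t_c$ and $\phi_c$ are integration constants.

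At the GR values the 1PN coefficient of (\ref{h22}) is $-\frac{107}{42}+\frac{55}{42}\nu$. The coefficients of the flux are $-\frac{1247}{336}-\frac{35}{12}\nu$ and $4\pi$, and those of the phase are $\frac{3715}{756}+\frac{55}{9}\nu$ and $-16\pi$. All of them are the known ones \cite{Blanchet}.

\section{Outside the kinetic-conformal point}
Let $\delta$ denote the size of $\varepsilon$ and of the departures of the coefficients of (\ref{LA}) from their GR values. We expand in $\delta$ at fixed $\lambda\neq1$. In terms of the spacetime metric ${}^{(4)}g$ built from $N$, $N^i$ and $g_{ij}$ with the rescaled time, the action is
\begin{equation}
 S=S_{\rm GR}-\frac{\lambda-1}{16\pi G}\int d^4x\sqrt{-{}^{(4)}g}\;K^2+S_\delta\,.
\end{equation}
We regard the foliation as a field, as in the covariant formulation used in \cite{BS,BR}. The action $S_{\rm GR}$ of GR with point masses does not depend on the foliation. The remainder $S_\delta=\cO(\delta)$ does not depend on $\lambda$.

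For $\delta=0$, any solution of GR with a maximal foliation, $K=0$, solves the equations for every $\lambda$. This fact is known \cite{Barausse,FHB}. We extend it by one order. Let $\Phi_1$ be the first-order correction to the metric and the worldlines, and $K_1$ the first-order value of $K$. The first-order equations state that, for every variation $V$ of the metric, the worldlines and the foliation,
\begin{equation}
 S''_{\rm GR}[\Phi_1,V]-\frac{1}{8\pi G}\int d^4x\sqrt{-{}^{(4)}g}\;(\lambda-1)K_1\,K'[V]+S'_\delta[V]=0\,.
 \label{firstorder}
\end{equation}
The primes are functional derivatives evaluated on the zeroth-order solution. Both $\lambda$ and the correction to the foliation enter only through the product $(\lambda-1)K_1$.

Now deform the leaves to $t+\varphi={\rm const}$, with $\varphi=\cO(\delta)$ and the metric fixed. The unit normal changes by $-N\nabla^i\varphi$, so $K_1$ changes by $-N^{-1}\nabla_i(N^2\nabla^i\varphi)$. Given a solution $(\Phi_1,K_1)$ for $\lambda=1/3$, we solve on each leaf
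\begin{equation}
 N^{-1}\nabla_i\left(N^2\nabla^i\varphi\right)=\frac{3\lambda-1}{3(\lambda-1)}\,K_1\,.
\end{equation}
This elliptic equation is solvable in any bounded region where the background is regular. The new mean curvature is $-\frac23K_1/(\lambda-1)$, so (\ref{firstorder}) holds for the new $\lambda$ with the same $\Phi_1$. Therefore, at first order in $\delta$ and in any such region, the metric and the worldlines of a KCP solution are also those of a solution for every $\lambda\neq1$.

This statement is local. For $\lambda\neq1/3$ the extra mode has squared speed
\begin{equation}
 c_s^2=\frac{(1-\varepsilon)(\lambda-1)}{\varepsilon\,(3\lambda-1)}
\end{equation}
in our units \cite{BS}. It is of order $1/\delta$, and the expansion in $\delta$ fails at the distances $r\sim c_s/\omega$ where the scalar waves form. To identify the solution above with the physical one, we must assume that the outgoing condition on those waves selects the KCP solution as $c_s\to\infty$. The leading-order flux of \cite{YBBY} agrees with this assumption, since all its scalar terms are $\cO(\delta^{3/2})$ or smaller. We have not proved it at the nonlinear level. If it holds, then (\ref{flux}) and (\ref{phase}), linearized in $\delta$, apply to the generic theory with $\alpha\ll\lambda-1$, which is a regime left open by observations \cite{GSS,Barausse}. The results at $\lambda=1/3$ do not depend on this assumption.

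\section{On the observational consequences}
For bodies with negligible sensitivities we have $\bar\rho=\beta$, $\Gamma=\beta(1+\alpha_1/8)$ and $\Lambda=\beta(13+\nu+\frac72\alpha_1\nu)$. In terms of the physical orbital velocity $\bar v=\sqrt{\beta x}$, the bracket in (\ref{flux}) is
\begin{equation}
 1+\left[-4+\frac\nu3+\frac76\alpha_1\nu+\frac1\beta\left(\frac{97}{336}-\frac{13}{4}\nu\right)\right]\bar v^2
 +\frac{\pi(63\beta+1)}{16\,\beta^{3/2}}\,\bar v^3\,.
\end{equation}
It coincides with the one of GR for all $\nu$ only if $\beta=1$ and $\alpha=0$. At leading order, a change of the gravitational constant is enough to match the flux of GR. No such adjustment is possible at the following orders.

The event GW170817 requires $|\beta-1|\lesssim10^{-14}$ \cite{GRB,GSS}, so we now set $\beta=1$. At first order in $\alpha$ and in the sensitivities, the coefficients of (\ref{phase}) are
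\begin{align}
 \Gamma&=1-\tfrac12\alpha+\sigma_1+\sigma_2\,,\\
 \psi_2&=\frac{3715}{756}+\frac{55}{9}\nu+\frac{20}{9}\left\{7\alpha\nu
 +\left[\sigma_1X_2(3-8X_1)+\tfrac12\sigma'_1X_2^3+(1\leftrightarrow2)\right]\right\},\\
 \psi_3&=-16\pi\left[1+\frac{63}{64}(\sigma_1X_2+\sigma_2X_1)\right].
\end{align}
Appendix B gives $\sigma_A$ and $\sigma'_A$ at first order in the binding energy.

When the sensitivities are negligible, the three terms of the phase measure the combinations
\begin{equation}
 \Gamma\nu M^{5/3}\,,\qquad\left(\tfrac{743}{336}+\tfrac{67}{4}\nu-14\Gamma\nu\right)M^{2/3}\,,\qquad M\,.
\end{equation}
These determine $M$, $\nu$ and $\Gamma=1-\alpha/2$ separately. Hence the 1.5PN phase breaks the degeneracy between $\alpha$ and the masses. We do not claim a new bound from this. The solar-system limit on $\alpha_2=-\alpha/2$ is of order $10^{-7}$ \cite{WillLRR}. Our formulas show that, for sensitivities of order $\alpha$, the relative deviations of the three phase coefficients are also of order $\alpha$. They are far below the present accuracy of the detectors.

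\section*{Conclusions}
We have extended the quadrupole formula of the kinetic-conformal Ho\v{r}ava theory from linearized sources to systems of compact bodies, and from the leading order to the 1.5PN order. The 1PN quadrupole holds for any number of nonspinning bodies moving slowly in the preferred frame. The tail holds for systems with zero total momentum. For circular binaries the flux and the phase depend on the theory and on the structure of the bodies only through $\cG$, $\Gamma$, $\Lambda$ and $\bar\rho$.

Although the theory has the same propagating modes as GR, its elliptic fields leave a mark on the tensorial waves. It is the last term of (\ref{main}), which appears when inertial and gravitational masses differ and which precedes the wave front.

The 2PN order, the spins, and the tail of a moving system remain to be computed. For $\lambda\neq1/3$ our extension is limited to a fast extra mode and rests on the assumption stated in section 5. An extra mode with speed of order one requires a separate calculation.

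\appendix
\section{The first post-Newtonian quadrupole at the GR values}
Set $G=\GN$, $E_A=m_A$ and $\zeta_A=1$. We claim that the first line of (\ref{W}) equals
\begin{equation}
 \frac{d}{dt}\sum_Am_A\left(1+\tfrac12v_A^2-\tfrac12U_A\right)x_A^{\stf{ij}}
 \label{identity}
\end{equation}
when the accelerations are eliminated with the Newtonian equations. The terms without $G$ agree at once. The other terms are sums over pairs. For the pair $(1,2)$ we write $\vec n=\vec n_{12}$, and we omit the factor $Gm_1m_2/r_{12}$ and the trace-free indices. The first line of (\ref{W}) gives
\begin{align}
 &6(x_1v_1+x_2v_2)-7(x_1v_2+x_2v_1)-(\vec n\cdot\vec v_2)\,nx_1-(\vec n\cdot\vec v_1)\,nx_2\nonumber\\
 &\qquad-7(x_1-x_2)(v_1-v_2)-\tfrac12\,\vec n\cdot(\vec v_1-\vec v_2)\,n(x_1-x_2)\nonumber\\
 &=-(x_1v_1+x_2v_2)-\tfrac12\,\vec n\cdot(\vec v_1+\vec v_2)\,n(x_1+x_2)\,.
\end{align}
In (\ref{identity}), the derivative of $x_A^{\stf{ij}}$ gives the first of these two terms. The pair contributes $\mp Gm_1m_2\,\vec n\cdot(\vec v_1+\vec v_2)/2r_{12}^2$ to the derivative of $\frac12m_A(v_A^2-U_A)$ for $A=1,2$, and this gives the second term. The claim follows. Hence $W_{ij}$ is the time derivative of
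\begin{equation}
 \sum_Am_A\left[\left(1+\tfrac32v_A^2-U_A\right)x_A^{\stf{ij}}
 -\frac43\frac{d}{dt}\left(\vec x_A\cdot\vec v_A\,x_A^{\stf{ij}}\right)
 +\frac{11}{42}\frac{d^2}{dt^2}\left(|\vec x_A|^2x_A^{\stf{ij}}\right)\right].
\end{equation}
This is the 1PN quadrupole of Blanchet and Damour for point masses \cite{BD89,BSch}, in the form used in \cite{GR}.

\section{Sensitivities of a weakly bound body}
The coefficient $\psi_2$ involves $\sigma'$, for which we have found no value in the literature. We compute it at first order in the Newtonian gravitational energy $E_{\rm g}<0$ of a spherical body of rest energy $E$.

Let the body move uniformly, and put $w=\beta v^2$ and $\gamma=(1-w)^{-1/2}$. If $D$ is its energy density, the sources at leading order in the binding are $\varrho=(1+w)D$, $J_i=\beta Dv_i$ and $\tau_{ij}=\beta Dv_iv_j$. We solve (\ref{elliptic}) and (\ref{wave}) with $\omega=\vec q\cdot\vec v$ and substitute in the action. With $z=\hat q\cdot\hat v$, the gravitational part of the Lagrangian is
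\begin{equation}
 2\pi\!\int\!\frac{d^3q}{(2\pi)^3}\frac{|D(\vec q\,)|^2}{q^2}
 \left[\GN(1+w)^2-G\beta w(4-z^2)-Gw^2+\frac{Gw^2(1-z^2)^2}{1-wz^2/\beta}\right].
\end{equation}
The four terms come from $U$, $N^i$, $\chi$ and $h^{TT}_{ij}$, respectively.

The body is Lorentz contracted, so $D(\vec q\,)=\gamma D_0(q')$ with $\vec q\,'=(\vec q_\perp,q_\parallel/\gamma)$. At the GR values the bracket is $\GN(1-w)^2/(1-wz^2)$, and the integral is $-E_{\rm g}/\gamma$, as Lorentz invariance requires. By (\ref{ppn}), the bracket exceeds this value by $\GN Y$, where
\begin{equation}
 Y=-\tfrac18\alpha_1w(4-z^2)+\varepsilon w^2z^2(2-z^2)+\cO(w^3)\,.
\end{equation}
This excess deforms the body at order $\alpha_1w$. Since the equilibrium is a stationary point, the deformation changes the Lagrangian only at order $\alpha_1^2w^2$.

We change variables to $\vec q\,'$, using $q^2=q'^2(1+wz'^2+\cdots)$ and $z^2=z'^2[1+w(1-z'^2)+\cdots]$. The excess Lagrangian is
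\begin{equation}
 -\frac{E_{\rm g}\gamma^3}{2}\int_{-1}^1dz'\,\frac{q'^2}{q^2}\,Y
 =E_{\rm g}\left[\frac{11}{24}\alpha_1w+\left(\frac{127}{240}\alpha_1-\frac{7}{15}\varepsilon\right)w^2\right].
\end{equation}
According to (\ref{particle}) this must equal $E\,[\frac12\sigma w+\frac18(\sigma-\sigma')w^2]$. Therefore
\begin{equation}
 \sigma=\frac{11}{12}\alpha_1\frac{E_{\rm g}}{E}\,,\qquad
 \sigma'=\left[\frac{56}{15}\varepsilon-\frac{199}{60}\alpha_1+\cO(\alpha_1^2)\right]\frac{E_{\rm g}}{E}\,.
\end{equation}
The first expression is the known result $(\alpha_1-\frac23\alpha_2)E_{\rm g}/E$ \cite{Foster,YBBY} with $\alpha_2=\alpha_1/8$. For $\beta=1$ and at first order in $\alpha$, we get $\sigma=-\frac{11}{3}\alpha E_{\rm g}/E$ and $\sigma'=\frac{227}{15}\alpha E_{\rm g}/E$.

\end{document}
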